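\documentclass{report}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rat}{\mathbb{Q}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\use}{\mathrm{use}}
\newcommand{\fr}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Single use is bounded use:\\ a semantic and algebraic theory for ordered atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}

\section*{Single-use automata}
Single-use automata are forgetful. They keep atoms in registers, and they lose an atom as soon as they compare it with another one. The rule looks arbitrary. The case for it is that, when atoms can only be tested for equality, it gives the same languages as several unrelated definitions. The theory was built in three steps:
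\begin{enumerate}
\item \textbf{Monoids and logic.} Orbit-finite monoids were introduced in \cite{Boj13}. In \cite{CLP15} they were shown to be equivalent to rigidly guarded \textsc{mso}.
\item \textbf{Machines.} One-way and two-way single-use automata recognize exactly the languages of orbit-finite monoids. This was proved in \cite{BS20} and developed in Stefański's thesis \cite{Ste24}. The difficult inclusion relies on Green's relations and on a Krohn-Rhodes theorem.
\item \textbf{Function spaces.} In \cite{BNS24}, single-use functions were organized into a monoidal closed category, over arbitrary relational atoms. This gives a translation from automata to monoids beyond equality, but no translation back.
\end{enumerate}
Two basic questions remained.\footnote{See Items~1 and~6 in the chapter \emph{Further work} of \cite{Ste24}. The thesis reports ongoing work with Lhote on the second one. We know of no published answer to either.} The first is what single use \emph{means}: can the restriction be described without reference to the syntax of a machine? The second is what becomes of the theory when the atoms are ordered. We answer both questions for languages.

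\section*{Ordered atoms}
Two languages over $(\rat,<)$ show why order is a problem. The first one is
\[ \textrm{``The letters are strictly increasing''.} \]
It is clearly single-use. However, its monoid has infinite chains in the infix order, because $(0,3)$ has the proper infix $(1,2)$, which lies in the same orbit. The induction on Green's relations from \cite{Ste24} therefore has nowhere to start. The second language is
\[ \textrm{``The first letter is the smallest one''.} \]
It is recognized by an orbit-finite monoid, which remembers the minimum. But an algorithm that finds the minimum of $n$ atoms must, on some input, put one atom through $\Omega(\log n)$ comparisons.\footnote{The largest number of comparisons involving one element is called \emph{fragile complexity} in \cite{AFH19}, where the minimum is shown to have fragile complexity $\Theta(\log n)$.} So the equivalence between monoids and single-use automata is false for ordered atoms.

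We prove that the second example is the only obstruction. Every orbit-finite monoid either has a simple algebraic property that allows a single-use automaton to multiply in it, or it contains a hidden computation of a minimum.

\subsection*{Contributions}
The main theorem uses three notions, which are defined in Chapter~\ref{ch:defs}. A language has \emph{bounded use} if it is decided by an algorithm that involves each atom of the input in a bounded number of comparisons. The algorithm is non-uniform, and has random access, unlimited memory and unlimited computing power. A language has \emph{short contexts} if its syntactic congruence is determined by contexts of bounded length. For finite alphabets this is just regularity. A monoid is \emph{sealed} if it satisfies
\[ \supp(xyz) \subseteq \supp(x) \cup \supp(z) \]
whenever each of $x$ and $z$ has an infix in the orbit of $xyz$.

\begin{theorem}\label{thm:main}
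For an equivariant language $L$ over ordered atoms, the following are equivalent:
\begin{enumerate}
\item $L$ is recognized by a one-way single-use automaton;
\item $L$ is recognized by a two-way single-use automaton;
\item the syntactic monoid of $L$ is orbit-finite and sealed;
\item $L$ has short contexts and bounded use.
\end{enumerate}
\end{theorem}

Condition~4 mentions neither registers nor states, and it characterizes single use for equality atoms as well (Corollary~\ref{cor:equality}).\footnote{A different machine-free approach to regularity, based on two-party protocols, is proposed in \cite{BLSY26}. Those protocols simulate all deterministic register automata, so they describe a larger class.} Every language of a deterministic register automaton has short contexts. So if any algorithm at all decides such a language with boundedly many comparisons per atom, then a finite-state machine does it in one pass.

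The proof also reveals a gap. Let $\use_L(n)$ be the number of comparisons per atom that is needed for inputs of length at most $n$.

\begin{theorem}\label{thm:gap}
Let $L$ be recognized by an orbit-finite monoid over ordered atoms. Then either $L$ is recognized by a single-use automaton and $\use_L(n)=O(1)$, or $\use_L(n)=\Theta(\log n)$. Given the monoid, the morphism and the accepting set, one can decide which case holds.
\end{theorem}

Chapter~\ref{ch:defs} contains the definitions and the easy implications. Chapter~\ref{ch:upper} builds automata from sealed monoids. It keeps the round-by-round grouping of factorization forests \cite{Sim90,Ste24}, but replaces Green's lemmas with a convexity argument. Chapter~\ref{ch:lower}, which is the main technical part, finds the hidden minimum in a monoid that is not sealed. Transducers are not treated in this paper.

\chapter{Ordered atoms and bounded use}\label{ch:defs}
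In this chapter we define the four conditions of Theorem~\ref{thm:main}. Then we prove that Condition~2 implies Condition~4, and that Condition~4 implies orbit-finiteness of the syntactic monoid.

\section{Sets with ordered atoms}
The atoms are the rational numbers, and an \emph{automorphism} is an increasing bijection of $\rat$. Supports, orbits and equivariance are defined as in \cite[Section~1.2]{Ste24}, with automorphisms in place of permutations. We use the following standard facts \cite{BKL14}:
\begin{enumerate}
\item Every element $x$ has a least support $\supp(x)$. We call its members \emph{the atoms of $x$}. Equivariant functions create no atoms. In particular, $\supp(xy)\subseteq\supp(x)\cup\supp(y)$ in an orbit-finite monoid.
\item If the elements of an orbit have $k$ atoms, then every increasing $k$-tuple lists the atoms of exactly one element of that orbit. The orbit of a tuple of elements is determined by their individual orbits and by the comparisons between their atoms.
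\item Orbit-finite sets are closed under finite products. For every $K$, the subsets of an orbit-finite set that have a support of size at most $K$ form an orbit-finite set.
\end{enumerate}
Alphabets are polynomial orbit-finite. This means that a letter consists of a \emph{label} from a finite set and of a tuple of atoms, whose length depends on the label. An \emph{occurrence} in a word is a position together with a coordinate of its letter. All languages are equivariant.

\section{Single-use automata}
\begin{definition}
A \emph{single-use automaton} is a deterministic machine with finitely many control states and finitely many registers. Each register is empty or holds an atom, and initially all are empty. In one transition, the automaton reads the current label and executes a bounded number of the following instructions:
\begin{enumerate}
\item copy an atom of the current letter into a register;
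\item empty a register, or swap the contents of two registers;
\item compare two registers, branch on the result ($<$, $=$ or $>$), and empty both.
\end{enumerate}
Then it moves its head, accepts or rejects. The input is surrounded by end markers. A \emph{two-way} automaton may move in both directions, and a run that loops is rejecting. A \emph{one-way} automaton only moves right.
\end{definition}
This is the model of \cite{Ste24} with order tests in place of equality tests. As in that model, the current letter can be copied several times.

\section{Bounded use and short contexts}
\begin{definition}
Fix a sequence of labels. A \emph{comparison tree} for words with these labels is a finite decision tree. Each inner node compares the atoms at two occurrences, and each leaf accepts or rejects. The tree has \emph{use at most $k$} if, on every input, every occurrence takes part in at most $k$ comparisons.

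We write $\use_L(n)$ for the least $k$ such that, for every sequence of at most $n$ labels, membership in $L$ is decided by a tree of use at most $k$. The language has \emph{bounded use} if $\use_L$ is bounded.
\end{definition}

\begin{definition}
A language $L$ has \emph{short contexts} if there is an $\ell$ with the following property. Whenever $uwv\in L$ and $uw'v\notin L$, the words $u$ and $v$ can be replaced by words of length at most $\ell$ so that both conditions still hold.
\end{definition}

\begin{lemma}\label{lem:short}
If $L$ and its complement are recognized by nondeterministic orbit-finite automata, then $L$ has short contexts. In particular, this holds if $L$ is recognized by a deterministic orbit-finite automaton or by an orbit-finite monoid.
\end{lemma}
\begin{proof}
Take an accepting run of the first automaton on $uwv$, and one of the second automaton on $uw'v$. Together they give a run of the product automaton on $u$ and another one on $v$. By equivariance, a shortest run from an initial state to a given state visits no orbit twice. The same holds for runs from a given state to a final state. So $u$ and $v$ can be replaced by words no longer than the number of orbits of the product automaton.
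\end{proof}

\section{Sealed monoids}
An element $x$ of a monoid $M$ is an \emph{infix} of $m$ if $m\in MxM$.

\begin{definition}
Let $M$ be an orbit-finite monoid. A \emph{leak} is a triple $(x,y,z)$ such that $xyz$ has an atom outside $\supp(x)\cup\supp(z)$. The monoid is \emph{sealed} if, in every leak, at least one of $x$ and $z$ has no infix in the orbit of $xyz$.
\end{definition}

\begin{example}
In the monoid of increasing words, an element is $1$, $0$, or a pair consisting of a first and a last letter. In every leak, $x=1$ or $z=1$. The only infix of $1$ is $1$, and it has no atoms. So the monoid is sealed.
\end{example}

\begin{example}
In the syntactic monoid of ``The first letter is the smallest one'', a nonempty word is represented by its minimum and by a bit, which says whether the minimum stands first. Let $x$ and $z$ represent the word $3\,2$, and let $y$ represent the word $1$. This is a leak in which $x$, $z$ and $xyz$ lie in one orbit. So the monoid is not sealed.
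\end{example}

\section{Two-way automata $\subseteq$ Bounded use}
The next proof follows \cite[Sections~2.3.5 and~4.2.1]{Ste24}. We repeat it to show that it does not depend on the choice of atoms.

\begin{lemma}\label{lem:twoway}
The language of a two-way single-use automaton has short contexts and bounded use.
\end{lemma}
\begin{proof}
The \emph{behaviour} of a word $w$ maps a configuration in which the automaton enters $w$ to the configuration in which it leaves, or to a verdict. Fix the entry side, the control state and the set of nonempty registers, and treat the register contents as unknowns. Comparisons that involve no unknown are decided by $w$. Every other comparison destroys an unknown. So the behaviour is described by a decision tree of bounded depth, whose nodes and leaves mention boundedly many atoms of $w$. It follows that behaviours have bounded supports, and form an orbit-finite set. The behaviour of a concatenation is determined by the behaviours of its parts. Therefore the language is recognized by an orbit-finite monoid, and Lemma~\ref{lem:short} applies.

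Now fix a position. When the automaton visits it, every atom in the registers is an atom of the current letter, of the behaviour of the prefix, or of the behaviour of the suffix (end markers included). Only boundedly many configurations can be built from these atoms, so a run that visits the position more often must loop. The comparison tree simulates the run, and rejects when this bound is exceeded. Each visit makes boundedly many copies of an occurrence, and each copy is compared at most once.
\end{proof}

\section{Bounded use $\subseteq$ Orbit-finite monoids}
\begin{lemma}\label{lem:orbitfinite}
If $L$ has short contexts and bounded use, then its syntactic monoid is orbit-finite.
\end{lemma}
\begin{proof}
Let $\ell$ be the bound on contexts. Two words are syntactically equivalent if and only if they have the same set
\[ C_w=\{(u,v) \ |\ |u|,|v|\le\ell \textrm{ and } uwv\in L\}. \]
This is a subset of a fixed orbit-finite set, so it is enough to bound the size of its support.

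Fix $w$ and one of the finitely many choices of labels for $u$ and $v$. Take the comparison tree for $uwv$ and resolve all comparisons inside $w$. Every remaining comparison involves an occurrence in $u$ or $v$. By bounded use, each computation makes at most $K$ of them, where $K$ does not depend on $w$. So at most $3^K$ comparisons are left in the reachable part of the tree, and they mention at most $3^K$ atoms of $w$. An automorphism that fixes these atoms sends $(u,v)$ to a pair that follows the same path. Collecting these atoms over all choices of labels gives a bounded support of $C_w$.
\end{proof}

\chapter{Sealed monoids $\subseteq$ Single-use automata}\label{ch:upper}
In this chapter we show that a one-way single-use automaton can compute products in a sealed monoid. First we deal with sequences that contain no leak. Then we show that cutting a sequence at its leaks makes progress.

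\section{Calm sequences}
Let $x_1,\ldots,x_n$ be a sequence in an orbit-finite monoid. A \emph{strand} is an atom $a$ together with a maximal interval $[i,j]$ such that $a\in\supp(x_t)$ for all $t\in[i,j]$. We say that the strand \emph{meets} the positions of this interval. It is \emph{inner} if $1<i$ and $j<n$, and then its \emph{span} is $[i-1,j+1]$. An inner strand \emph{leaks} if $a$ is an atom of $x_{i-1}\cdots x_{j+1}$. The sequence is \emph{calm} if no inner strand leaks.

The \emph{pattern} of the sequence consists of:
\begin{enumerate}
\item the orbits of all elements $x_t$ and of all pairs $(x_t,x_{t+1})$; and
\item for every span $[i-1,j+1]$, the orbit of the pair $(x_{i-1},x_{j+1})$.
\end{enumerate}
The first part determines where the strands are. A pattern says nothing about most pairs of distant atoms. The next lemma shows that this information is not needed.

\begin{lemma}\label{lem:calm}
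Let $x_1,\ldots,x_n$ be calm, and let $x'_1,\ldots,x'_n$ have the same pattern. Then:
\begin{enumerate}
\item the second sequence is calm;
\item every atom of $x_1\cdots x_n$ is an atom of $x_1$ or of $x_n$;
\item if $(x_1,x_n)$ and $(x'_1,x'_n)$ lie in one orbit, then so do $(x_1,x_n,x_1\cdots x_n)$ and $(x'_1,x'_n,x'_1\cdots x'_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat the strands as variables. Call two strands \emph{tied} if both meet a set $\{t,t+1\}$, or both meet the set of endpoints of a span. When proving Items~2 and~3, also call them tied if both meet $\{1,n\}$. Let $P$ be the set of valuations of strands in which every tied pair compares as it does in the first sequence. These valuations describe exactly the sequences with the given pattern (and, for Items~2 and~3, with the given orbit of the two ends). The set $P$ is defined by equations and strict inequalities between variables, so it is convex.

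Let $I$ be a span, or the interval $[1,n]$ in the case of Items~2 and~3. A strand that meets $I$ is \emph{outer} if it meets an endpoint of $I$ or has span $I$. Otherwise it is \emph{small}, and its span is strictly contained in $I$. Any two outer strands are tied, since a strand with span $I$ is tied to every strand that meets $I$.

\begin{claim}\label{claim:convex}
Suppose that no small strand of $I$ leaks under any valuation in $P$. Then the orbit of the tuple
\[ (\textrm{values of the outer strands},\ \textrm{product over } I) \]
is the same for all valuations in $P$. Moreover, every atom of the product is the value of an outer strand.
\end{claim}
\begin{proof}
Take $\nu\in P$ and one of its values $b$. Let $\nu'\in P$ differ from $\nu$ only on strands of value $b$, by amounts that are small compared with the gaps between the values of $\nu$. We call this a \emph{step}. The outer strands of value $b$ are tied, so they share a value in $\nu'$. After applying to $\nu'$ an automorphism that only acts near $b$, we can assume that this shared value is still $b$.

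Now change the small strands of value $b$ to their new values, one at a time. The span of such a strand meets no other strand of value $b$. So the elements in the span are still as under $\nu$, and the change acts on them as an automorphism that fixes all their atoms except $b$. The strand does not leak, so the product over its span stays the same. Hence the product over $I$ stays the same, and a step preserves the orbit in the claim.

Join two valuations from $P$ by a straight segment. The order type of the valuation changes at finitely many rational parameters. Between them, the valuations differ by automorphisms. A valuation close to one of the critical ones is obtained from it by steps, one for each value. The intermediate valuations lie in $P$, because the constraints between strands of the same value are equations and the other constraints are strict. This proves the first statement.

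For the second one, let $b$ not be the value of an outer strand. Moving all strands of value $b$ slightly upwards is a step that leaves the product unchanged. It also acts as an automorphism that moves $b$ and no other value. So $b$ is not an atom of the product.
\end{proof}

We prove Item~1 by induction on the length of spans. Suppose that strands with spans shorter than $I$ never leak. By the claim, whether a strand with span $I$ leaks does not depend on the valuation, and it does not leak in the first sequence. Items~2 and~3 now follow from the claim for $I=[1,n]$. For Item~2, note that strands with span $[1,n]$ do not leak.
\end{proof}

\section{Computing products}
We present an element of $M$ to an automaton as a letter whose label is its orbit and whose tuple lists its atoms. A \emph{copy} of an element consists of its orbit, kept in the control state, and of its atoms, kept in registers. From a bounded number of copies of $x$ and $y$, an automaton can find the orbit of $(x,y)$ and produce any prescribed number of copies of $xy$.

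The \emph{depth} of $m\in M$ is the number of orbits that contain an infix of $m$. An infix of $m$ is never deeper than $m$. If $M$ is sealed and $(x,y,z)$ is a leak, then $xyz$ is strictly deeper than at least one of $x$ and $z$.

\begin{lemma}\label{lem:products}
Let $M$ be a sealed orbit-finite monoid. For all $d$ and $K$ there is a one-way single-use automaton which, given a sequence of elements of depth at least $d$, ends with $K$ copies of their product.
\end{lemma}
\begin{proof}
We use downward induction on $d$. If $d$ exceeds the number of orbits, then the sequence is empty.

For the induction step, cut the sequence from left to right into \emph{blocks}, closing a block as soon as it stops being calm. What is left at the end is a calm remainder. Every block contains a leak whose outer factors are input elements, so its product has depth at least $d+1$. The automaton passes enough copies of each such product to the automaton from the induction assumption. At the end, it multiplies the result by the product of the remainder. It remains to detect the ends of blocks and to compute these products.

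\emph{Registers.} The automaton keeps a bounded number of copies of:
\begin{enumerate}
\item the first element of the current block;
\item the most recent element;
\item for each strand of the most recent element that does not begin at the start of the block, the element just before that strand.
\end{enumerate}
When a new element arrives, the automaton compares it with the most recent one. This shows which strands have ended. For each of those, it compares the new element with the one stored under Item~3, if any, which is then discarded. In this way it learns the new part of the pattern. A new strand takes its stored element from the copies under Item~2. The copies under Item~1 are used only when the block is closed or the input ends. So every stored element is needed a bounded number of times.

\emph{Control state.} Define the \emph{summary} of a calm sequence to consist of its first element, its last element, its product and, for each strand as in Item~3, the element before the strand and the product from that element to the end. Summaries form an orbit-finite set. The old summary and a new element determine, equivariantly, the new part of the pattern, whether a leak appears, and the new summary.

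The automaton remembers the set of orbits of summaries of \emph{all} calm sequences whose pattern is that of the current block. This is finite information, and it is updated from the new part of the pattern by the subset construction. By Item~1 of Lemma~\ref{lem:calm}, all these sequences agree on whether a leak appears. So the automaton knows when to close the block.

At that moment, the block without its last element is calm. The automaton compares the two ends of this calm sequence, and chooses a remembered orbit in which the ends compare in the same way. By Items~2 and~3 of Lemma~\ref{lem:calm}, this gives the orbit of the product, and says which atoms of the two ends are its atoms. Multiplying by the last element gives the product of the block. The remainder is handled in the same way.
\end{proof}

The monoid image of a letter can be computed by comparing the atoms of that letter. So Lemma~\ref{lem:products} for $d=1$ shows that Condition~3 of Theorem~\ref{thm:main} implies Condition~1.

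\chapter{Monoids that are not sealed}\label{ch:lower}
This chapter is devoted to the following lower bound.

\begin{lemma}\label{lem:lower}
If the syntactic monoid of $L$ is orbit-finite and not sealed, then $\use_L(n)=\Omega(\log n)$.
\end{lemma}

Fix such a monoid $M$, with its syntactic morphism $h$. A single leak is far from a computation of a minimum. The atom that leaks might merely be carried along by others, and the surrounding elements might constrain each other in complicated ways. So we proceed in four steps. In Section~\ref{sec:trees} we iterate the leak along a tree and make the result homogeneous. In Section~\ref{sec:frames} we extract a family of elements with five parameters and two multiplication laws. In Section~\ref{sec:traps} we show that one of the parameters takes part in a competition, since otherwise supports would be unbounded. In Section~\ref{sec:adversary} we turn this competition into an adversary.

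\section{Trees of leaks}\label{sec:trees}
All trees are binary, with a left and a right child. The \emph{shape} of a finite set of leaves is the tree formed by these leaves and their closest common ancestors. We write shapes as bracketings. A \emph{leaking family} on a tree assigns an element $m(p,q)\in M$ to all leaves $p<q$ so that:
\begin{description}
\item[(T1)] $m(p,q)\,m(q,q')=m(p,q')$ for all $p<q<q'$;
\item[(T2)] for all four leaves of shape $((p,p'),(q',q))$, the element $m(p,q)$ has an atom that belongs neither to $m(p,p')$ nor to $m(q',q)$.
\end{description}

\begin{lemma}\label{lem:finite-trees}
For every $D$, the full binary tree of depth $D$ has a leaking family.
\end{lemma}
\begin{proof}
Take a leak $(x,y,z)$ in which both $x$ and $z$ have an infix in the orbit of $m=xyz$. Let $\theta$ be an atom of $m$ outside $\supp(x)\cup\supp(z)$. By induction on $D$, we construct a factorization $m=s_0s_1\cdots s_N$, where $N=2^D$, such that the elements $m(p,q)=s_p\cdots s_{q-1}$ form a leaking family on the leaves $1,\ldots,N$. For $D=0$ we take $m=m\cdot 1$.

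For the induction step, write $x=x'\pi(m)x''$ for an automorphism $\pi$, and substitute the factorization of $m$. After attaching $x'$ and $x''$ to the outer factors, we get $x=a_0\cdots a_N$, whose inner factors are a renaming of $s_1,\ldots,s_{N-1}$. Since $\theta\notin\supp(x)$, we can apply an automorphism that fixes $x$ and makes $\theta$ an atom of no $a_i$. Factorize $z=b_0\cdots b_N$ in the same way, and consider
\[ m=a_0\,a_1\cdots a_{N-1}\,(a_N\,y\,b_0)\,b_1\cdots b_N. \]
For four leaves in one half of the tree, (T2) holds by induction. Otherwise $p,p'$ lie in the left half and $q',q$ lie in the right half. The atom $\theta$ belongs to $m$, and to no factor except the middle one. So it belongs to $m(p,q)$, but not to $m(p,p')$ or $m(q',q)$.
\end{proof}

We use the following form of Ramsey's theorem for trees.\footnote{It is obtained by applying, to each of the finitely many shapes, the Ramsey property of finite plane binary trees as stated in \cite{BP10}. That property goes back to \cite{Deu75,Mil79}.}
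\begin{quote}
For all $d$ and $c$ there is a $D$ with the following property. For every $c$-colouring of the sets of at most four leaves in the full tree of depth $D$, there is a set of leaves whose shape is the full tree of depth $d$, and within which the colour of a set depends only on its shape.
\end{quote}

It is convenient to work in one infinite tree. Its inner nodes are the dyadic intervals $[a2^j,(a+1)2^j]$, for integers $a\ge 0$ and $j$. The children of an interval are its two halves. The leaves are the positive rationals that are not dyadic.

\begin{lemma}\label{lem:homogeneous}
The dyadic tree has a leaking family such that:
\begin{description}
\item[(T3)] for a set $S$ of at most four leaves, the orbit of the tuple of all $m(p,q)$ with $p<q$ in $S$ depends only on the shape of $S$.
\end{description}
\end{lemma}
\begin{proof}
Colour each set $S$ by this orbit. Lemma~\ref{lem:finite-trees} and Ramsey's theorem give families that satisfy (T1)--(T3) on arbitrarily deep finite trees. There are finitely many tables that assign orbits to shapes, so one table serves all depths.

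On the dyadic tree, this table prescribes the orbit of the elements $m(p,q)$, and the comparison between any two of their atoms. Every finite set of leaves embeds in a finite full tree with its shape preserved, so the prescribed comparisons form a total preorder. It is countable, and hence can be realized in $\rat$. Conditions (T1) and (T2) speak only about orbits for three or four leaves, so they hold as well.
\end{proof}

\section{Frames}\label{sec:frames}
In the next lemma, rational numbers serve as parameters. To distinguish these from atoms, we call them \emph{points}.

\begin{lemma}\label{lem:frames}
There are an orbit $O\subseteq M$ whose elements have $k$ atoms, a \emph{role} from $\{l,p,c,q,r\}$ for each coordinate $i\in\{1,\ldots,k\}$, and an atom $[i,t]$ for each coordinate $i$ and point $t$, with the following properties.
\begin{enumerate}
\item The comparison of $[i,t]$ with $[j,t']$ depends only on $i$, on $j$, and on the comparison of $t$ with $t'$. Each coordinate $i$ is either \emph{constant}, which means that $[i,t]$ does not depend on $t$, or \emph{moving}, which means that $[i,t]\neq[j,t']$ for all $j$ and all $t'\ne t$.
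\item For all points $l<p<c<q<r$ there is an element $\fr{l,p,c,q,r}\in O$, called a \emph{frame}, whose $i$-th atom is $[i,t]$, where $t$ is the point named by the role of $i$.
\item Frames satisfy two absorption laws:
\begin{align}
\fr{l,p,c,q,r}\cdot\fr{l',q,c',q',r'} &= \fr{l,p,c,q',r} && \textrm{if } c<l' \textrm{ and } r'<r, \tag{L}\\
\fr{l',p,c',q,r'}\cdot\fr{l,q,c,q',r} &= \fr{l,p,c,q',r} && \textrm{if } l<l' \textrm{ and } r'<c. \tag{R}
\end{align}
\item Some moving coordinate has role $l$, $c$ or $r$.
\end{enumerate}
\end{lemma}

The intuition is that a frame describes the stretch of time from $p$ to $q$. The most important event in this stretch happens at time $c$, and it dominates the lesser events between $l$ and $r$. In law (L) the left factor wins, and in law (R) the right factor wins.

\begin{proof}
Take the family from Lemma~\ref{lem:homogeneous}. All its elements lie in one orbit, which we take as $O$. A \emph{window} is a pair $X$ of leaves $p<q$, and $X_i$ denotes the $i$-th atom of $m(p,q)$. The \emph{node} of the window is the smallest dyadic interval $[l,r]$ that contains it. If $c$ is the midpoint of the node, then $l<p<c<q<r$. We only use windows with $l>0$.

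Two windows are \emph{apart} if their nodes are disjoint. If $W$ and $W'$ are apart and $W$ is on the left, then by (T3) the comparison of $W_i$ with $W'_j$ depends only on $i$ and $j$. Suppose that it is an equality. Taking a third window further to the right, we see that coordinate $j$ has equal values on windows that are apart. Any two windows are apart from a common third, so it has the same value on all windows, and $i=j$. We call such coordinates constant, and give them role $c$. All other comparisons between windows that are apart are strict. In particular, each remaining coordinate is strictly monotone along such windows. We call these coordinates moving.

\emph{Roles.} Let $i$ be moving and let $X$ be a window. The numbers $l,p,c,q,r$ cut the positive line into six open regions. For a window $W$ whose node lies inside one region, the shape of the four leaves is determined by the region. From left to right, the shapes are
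\begin{gather*}
(W,(p,q)),\qquad ((W,p),q),\qquad ((p,W),q),\\
(p,(W,q)),\qquad (p,(q,W)),\qquad ((p,q),W).
\end{gather*}
So the comparison of $W_i$ with $X_i$ depends only on the region. It is strict, because each region contains two windows that are apart. It is monotone across the regions, and in the two outer regions it has opposite results. Hence it changes at exactly one of $l,p,c,q,r$. By (T3), the choice is the same for all $X$, and we take it as the role of $i$. The number named by the role of a coordinate $i$ is called the \emph{anchor} of $X_i$.

\begin{claim}\label{claim:anchors}
Let $X_i$ and $Y_j$ have different anchors. Then they compare as $W_i$ and $W'_j$ do, for windows $W$ and $W'$ that are apart and lie in the same order as the anchors.
\end{claim}
\begin{proof}
The atom $X_i$ lies weakly between $U_i$ and $U'_i$, for small windows $U$ and $U'$ just before and just after its anchor. Similarly $Y_j$ lies weakly between $V_j$ and $V'_j$. If these windows are close enough to the anchors, then all four comparisons of $U_i,U'_i$ with $V_j,V'_j$ give the result in the claim. So does the comparison of $X_i$ with $Y_j$.
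\end{proof}

In particular, an atom at a moving coordinate can only be equal to another such atom with the same anchor. Consider the equation $m(p,q')=m(p,q)\,m(q,q')$. The second factor has no anchor at $p$. So the atoms of role $p$ in the product are atoms of role $p$ in the first factor. Both elements have equally many, so the two tuples are equal. Thus the atoms of role $p$ depend only on the left leaf of a window. Symmetrically, those of role $q$ depend only on the right leaf.

Every leaf therefore carries two tuples: one as a left leaf and one as a right leaf. The comparisons between them are the same at all leaves. This follows from (T3), since every leaf $q$ is the middle one in some triple of shape $((p,q),q')$.

Condition (T2) now gives Item~4. Indeed, the atoms of $m(p,q)$ that are constant, or have role $p$ or $q$, all belong to $m(p,p')$ or to $m(q',q)$.

\emph{Frames.} Choose pairwise disjoint dyadic intervals $I_t\subseteq[1,2]$, one for each point $t$, ordered like the points. In $I_t$ choose three leaves of shape $((p_t,q_t),q'_t)$. Let $[i,t]$ be the $i$-th atom of $m(q_t,q'_t)$ if $i$ has role $p$, and the $i$-th atom of $m(p_t,q_t)$ otherwise. Its anchor lies in $I_t$. Item~1 follows from Claim~\ref{claim:anchors} when $t\ne t'$, and from (T3) when $t=t'$.

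For points $l<p<c<q<r$, the atoms listed in Item~2 are ordered like the atoms of a window. For different roles this is Claim~\ref{claim:anchors}, and atoms of equal role come from one window. So they form an increasing tuple, and Item~2 holds.

To prove (L), choose leaves $p<q<q'$ such that the node of $(q,q')$ lies in the interior of the right half of the node of $(p,q)$. The nine numbers attached to these two windows are ordered like the nine points in (L). We claim that the pair $(m(p,q),m(q,q'))$ lies in the same orbit as the pair of frames on the left side of (L). Atoms with different anchors are covered by Claim~\ref{claim:anchors}. The only anchor shared by the two factors is the leaf $q$, and there the comparisons are the same as at the leaf $q_t$.

The product $m(p,q')$ has the same node as $m(p,q)$. Its anchors $l,p,c,r$ occur only in the first factor, and its anchor $q'$ occurs only in the second. Counting as above, we see that its $i$-th atom is the $i$-th atom of the second factor if $i$ has role $q$, and of the first factor otherwise. By equivariance the same holds for the frames, which is (L). Law (R) is symmetric.
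\end{proof}

Lemma~\ref{lem:frames} is invariant under \emph{mirroring}, which reverses the multiplication and the order of points, and exchanges $l$ with $r$ and $p$ with $q$.

\section{Traps}\label{sec:traps}
The absorption laws say nothing about two frames whose intervals $[l,r]$ overlap without being nested. Such frames lead to the following situation, in which the parameter $l$ alone decides whether an earlier atom survives.

\begin{definition}
A \emph{right trap} consists of:
\begin{enumerate}
\item points $l^-<l^+<p$, and a nonempty open interval $J$ to the right of $p$;
\item an element $x$ that is a product of frames with no points in $J$;
\item an atom $\theta=[i,t]$, where $i$ is moving and $t\notin\{l^-\}\cup[l^+,p]\cup J$.
\end{enumerate}
We require that for some $c<q<r$ in $J$,
\[ \theta\in\supp\big(x\cdot\fr{l^+,p,c,q,r}\big) \qquad\textrm{and}\qquad \theta\notin\supp\big(x\cdot\fr{l^-,p,c,q,r}\big). \]
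A \emph{left trap} is the mirror image of a right trap.
\end{definition}
By Item~1 of Lemma~\ref{lem:frames}, the requirement then holds for all $c<q<r$ in $J$.

\begin{lemma}\label{lem:trap}
There is a right trap or a left trap.
\end{lemma}
\begin{proof}
Suppose that there is neither. For an arbitrary $n$, choose points
\[ l_n<\dots<l_1<t_0<c_1<t_1<\dots<c_n<t_n<r_n<\dots<r_1, \]
and let $w_i=\fr{l_i,t_{i-1},c_i,t_i,r_i}$. Fix a moving coordinate of role $l$, $c$ or $r$, and let $\theta_i$ be the atom of $w_i$ at this coordinate. These atoms are distinct. We show that $\theta_i$ is an atom of $w_1\cdots w_n$ whenever $1<i<n$. This is impossible for large $n$, because supports in $M$ have bounded size.

Fix $i$. Choose $c<q<r$ in the interval $(r_{i+1},r_i)$, and let
\[ w'_i=\fr{l_i,t_{i-1},c_i,q,r_i}. \]

\emph{The atom survives the factors on its left.} Choose $l<p<c'$ in the interval $(l_i,l_{i-1})$. Choose $r^-\in(t_{i-1},c_i)$ and $r^+>r_1$. By (R),
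\[ \fr{l,p,c',t_{i-1},r^-}\cdot w'_i=\fr{l_i,p,c_i,q,r_i}, \]
and $\theta_i$ is an atom of this element. Since there is no left trap, it remains an atom when $r^-$ is replaced by $r^+$. Repeated use of (L) gives
\[ \fr{l,p,c',t_{i-1},r^+}=\fr{l,p,c',t_0,r^+}\cdot w_1\cdots w_{i-1}. \]
The first factor on the right side does not contain $\theta_i$. So $\theta_i$ is an atom of $w_1\cdots w_{i-1}w'_i$.

\emph{The atom survives the factors on its right.} Choose $l^+\in(c_i,t_i)$ and $l^-<l_n$. By (L), we have $w'_i=w_i\cdot\fr{l^+,t_i,c,q,r}$. So $\theta_i$ is an atom of
\[ w_1\cdots w_i\cdot\fr{l^+,t_i,c,q,r}. \]
Since there is no right trap, it remains an atom when $l^+$ is replaced by $l^-$. Repeated use of (R) gives
\[ \fr{l^-,t_i,c,q,r}=w_{i+1}\cdots w_n\cdot\fr{l^-,t_n,c,q,r}. \]
The last factor does not contain $\theta_i$. So $\theta_i$ is an atom of $w_1\cdots w_n$.
\end{proof}

\section{The adversary}\label{sec:adversary}
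We are now ready to prove Lemma~\ref{lem:lower}. Reversing a language mirrors its syntactic monoid and does not change its use. So we may assume that there is a right trap $(l^-,l^+,p,J,x,\theta)$.

\subsection*{The inputs}
Fix $n$. Let $t_0=p$, and choose in $J$ points
\[ c_1<t_1<r_1<\dots<c_n<t_n<r_n<c<q<r. \]
Choose also \emph{weak values} $s_1>s_2>\dots>s_n$ in the interval $(l^+,p)$. We call $l^-$ the \emph{strong value}. For a weak or strong value $s$, define
\[ v_j(s)=\fr{s,t_{j-1},c_j,t_j,r_j} \qquad\textrm{and}\qquad e=\fr{l^+,t_n,c,q,r}. \]
None of these frames contains $\theta$. Consider the product $x\,v_1(\cdot)\cdots v_n(\cdot)\,e$ in two cases.
\begin{enumerate}
\item \emph{All values are weak.} By (R), the frame $e$ absorbs $v_n,\ldots,v_1$ in turn. The product is
\[ m_0=x\cdot\fr{l^+,p,c,q,r}, \]
regardless of the order of the values, and $\theta$ is one of its atoms.
\item \emph{The $j$-th value is strong and the others are weak.} By (R), the frame $v_j(l^-)$ absorbs $v_{j-1},\ldots,v_1$. The product begins with $x\cdot\fr{l^-,p,c_j,t_j,r_j}$, which does not contain $\theta$. The later factors do not contain it either. So $\theta$ is not an atom of the product.
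\end{enumerate}
Let $\pi$ be an automorphism that moves $\theta$, and fixes all other atoms of $x$, of $e$ and of the frames $v_j(s)$. Replacing $x$ by $\pi(x)$ applies $\pi$ to the product. This changes the product in the first case, and does not change it in the second. The monoid is syntactic, so there are $u,u'\in M$ such that exactly one of $u\,m_0\,u'$ and $u\,\pi(m_0)\,u'$ is accepting. We obtain a pair of products
\[ u\;x\;v_1(\cdot)\cdots v_n(\cdot)\;e\;u' \qquad\textrm{and}\qquad u\;\pi(x)\;v_1(\cdot)\cdots v_n(\cdot)\;e\;u'. \]
In the first case exactly one of them is accepting. In the second case they are equal.

Now we turn these products into words. Since $M$ is orbit-finite, every element is the $h$-image of a word of bounded length. Represent $u,x,\pi(x),e,u'$ by any such words. We call these parts of the inputs the \emph{context}.

For the frames $v_j(s)$, fix one word with image in $O$ and use it as a template. To represent a frame with atoms $a_1<\dots<a_k$, put these in place of the atoms of the template's image. The other atoms of the template lie in the gaps. Replace the $g$-th one in the $i$-th gap by $a_i+g\varepsilon$, for $0\le i\le k$. Here $a_0$ is a fixed number below all the finitely many atoms of the frames $v_j(s)$, and $\varepsilon$ is small compared with all distances between these numbers. We call the word for $v_j(s)$ the $j$-th \emph{block}, and $s$ its \emph{value}. By Item~1 of Lemma~\ref{lem:frames}, the blocks have the following properties:
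\begin{enumerate}
\item the labels of a block and the comparisons inside it do not depend on its value;
\item a comparison between occurrences in two blocks with different values depends only on which of the two values is smaller.
\end{enumerate}
There is a constant $C$, independent of $n$, such that each block and each context has at most $C$ occurrences. Both inputs have length $O(n)$.

\subsection*{The strategy}
What remains is the usual weight argument for the minimum, as in \cite{AFH19}. Suppose that both inputs are decided by comparison trees of use at most $K$. We run the two trees one after the other, and choose the values of the blocks, which are the same in both inputs, as late as possible.

At first every block is \emph{free} and has weight $1$. To \emph{freeze} a block means to give it the first unused value from the list $s_1,s_2,\ldots$. A free block will therefore end up with a smaller value than all blocks frozen so far. The adversary answers comparisons as follows.
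\begin{enumerate}
\item If two different free blocks are compared, it freezes the lighter one (either one in case of a tie) and adds its weight to the other.
\item If a free block is compared with the context, it freezes the block, and the weight is lost.
\item After this, the result of the comparison is the same for all ways of completing the values, by the two properties of blocks. The adversary returns this result.
\end{enumerate}
Suppose that some block is still free when both trees have given their verdicts. Freeze all the others, and give this block either the value $s_n$ or the strong value. Both choices are consistent with all answers. The first choice requires the two verdicts to differ, and the second requires them to agree. This is a contradiction.

So all the weight is eventually lost. A block takes part in at most $2CK$ comparisons, and each at most doubles its weight. Weight is lost only in comparisons with the context, and there are at most $2CK$ of those. Hence
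\[ n\le 2CK\cdot 2^{2CK}, \]
which gives $K=\Omega(\log n)$. Since $\use_L$ is monotone, this proves Lemma~\ref{lem:lower}.

\section{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition~1 trivially implies Condition~2, which implies Condition~4 by Lemma~\ref{lem:twoway}. Under Condition~4, the syntactic monoid is orbit-finite by Lemma~\ref{lem:orbitfinite} and sealed by Lemma~\ref{lem:lower}. This is Condition~3. It implies Condition~1 by Lemma~\ref{lem:products}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The syntactic monoid is orbit-finite, as a quotient of a submonoid of the given one. If it is sealed, then Theorem~\ref{thm:main} gives the first case. Otherwise Lemma~\ref{lem:lower} gives $\use_L(n)=\Omega(\log n)$.

For the upper bound, compute the images of the letters and multiply them along a balanced binary tree. For each node, remember the orbit of its product, and one input occurrence for each atom of the product. To process a node, compare the remembered occurrences of its two children. Each occurrence is used a bounded number of times per level.

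Finally, the image of the morphism can be computed by adding orbits until it is closed under products. The syntactic congruence on it can be computed by checking finitely many orbits of quadruples. An atom belongs to the least support of a congruence class if and only if moving that atom slightly changes the class. So the syntactic monoid can be computed, and being sealed can be checked orbit by orbit.
\end{proof}

\begin{corollary}\label{cor:equality}
A language over equality atoms is recognized by a single-use automaton if and only if it has short contexts and bounded use, where comparisons are equality tests.
\end{corollary}
\begin{proof}
The proofs of Lemmas~\ref{lem:short}, \ref{lem:twoway} and~\ref{lem:orbitfinite} apply to equality atoms without change. Over these atoms, every language of an orbit-finite monoid is recognized by a one-way single-use automaton \cite[Theorem~6]{Ste24}.
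\end{proof}

\chapter*{Further work}
We finish with four questions that this paper leaves open.
\begin{description}
\item[1. Transducers.] Bounded use makes sense for transductions, if writing an atom to the output counts as using it. Does it characterize single-use Mealy machines and single-use two-way transducers? The automaton of Lemma~\ref{lem:products} compares the two ends of a calm sequence only once, whereas a transducer needs an answer at every position.

\item[2. Other atoms.] Lemma~\ref{lem:calm} depends on convexity, and Lemma~\ref{lem:frames} depends on the linear order. For which other atoms does bounded use imply single use?

\item[3. The gap for register automata.] Theorem~\ref{thm:main} applies to every deterministic register automaton, but Theorem~\ref{thm:gap} assumes an orbit-finite monoid. Without this assumption, we do not know if the use can be unbounded and smaller than logarithmic, or if bounded use is decidable over ordered atoms.

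\item[4. Machines for logarithmic use.] Over ordered atoms, orbit-finite monoids are strictly stronger than single-use automata. Is there a natural machine model, or a logic, for all of them?
\end{description}

\begin{thebibliography}{BLSY26}

\bibitem[AFH+19]{AFH19}
Peyman Afshani, Rolf Fagerberg, David Hammer, Riko Jacob, Irina Kostitsyna, Ulrich Meyer, Manuel Penschuck, and Nodari Sitchinava.
\newblock Fragile complexity of comparison-based algorithms.
\newblock In {\em ESA}, 2019.

\bibitem[BKL14]{BKL14}
Mikołaj Bojańczyk, Bartek Klin, and Sławomir Lasota.
\newblock Automata theory in nominal sets.
\newblock {\em Logical Methods in Computer Science}, 10(3), 2014.

\bibitem[BLSY26]{BLSY26}
Mikołaj Bojańczyk, Aliaume Lopez, Rafał Stefański, and Omid Yaghoubi.
\newblock Regularity as seen by Alice and Bob.
\newblock arXiv:2607.13782, 2026.

\bibitem[BNS24]{BNS24}
Mikołaj Bojańczyk, L\^e Th\`anh D\~ung Nguy\~{\^e}n, and Rafał Stefański.
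\newblock Function spaces for orbit-finite sets.
\newblock In {\em ICALP}, 2024. arXiv:2404.05265.

\bibitem[Boj13]{Boj13}
Mikołaj Bojańczyk.
\newblock Nominal monoids.
\newblock {\em Theory of Computing Systems}, 53(2):194--222, 2013.

\bibitem[BP10]{BP10}
Manuel Bodirsky and Diana Piguet.
\newblock Finite trees are Ramsey under topological embeddings.
\newblock arXiv:1002.1557, 2010.

\bibitem[BS20]{BS20}
Mikołaj Bojańczyk and Rafał Stefański.
\newblock Single-use automata and transducers for infinite alphabets.
\newblock In {\em ICALP}, 2020.

\bibitem[CLP15]{CLP15}
Thomas Colcombet, Clemens Ley, and Gabriele Puppis.
\newblock Logics with rigidly guarded data tests.
\newblock {\em Logical Methods in Computer Science}, 11(3), 2015.

\bibitem[Deu75]{Deu75}
Walter Deuber.
\newblock A generalization of Ramsey's theorem for regular trees.
\newblock {\em Journal of Combinatorial Theory, Series B}, 18:18--23, 1975.

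\bibitem[Mil79]{Mil79}
Keith R. Milliken.
\newblock A Ramsey theorem for trees.
\newblock {\em Journal of Combinatorial Theory, Series A}, 26:215--237, 1979.

\bibitem[Sim90]{Sim90}
Imre Simon.
\newblock Factorization forests of finite height.
\newblock {\em Theoretical Computer Science}, 72(1):65--94, 1990.

\bibitem[Ste24]{Ste24}
Rafał Stefański.
\newblock {\em The single-use restriction for register automata and transducers over infinite alphabets}.
\newblock PhD thesis, University of Warsaw. arXiv:2406.18934, 2024.

\end{thebibliography}
\end{document}
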